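# An integral blow-up formula for moduli of sheaves on surfaces, and its Heisenberg operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Fock-space blow-up formula for moduli of sheaves on an arbitrary smooth projective surface, with integer coefficients and with no smoothness or coprimality assumption. For Hilbert schemes we compute the isomorphism as an explicit cycle: it is given by Schur functions of the Nakajima operators of the exceptional curve. This answers a question of Y. Zhao. In higher rank, under the usual smoothness and coprimality hypotheses, we identify the central Heisenberg subalgebra of $\widehat{\mathfrak{gl}}_r$ with Baranovsky's operators.

## 1. Introduction

Let $S$ be a smooth complex projective surface with an ample divisor $H$. Let $\pi:\hat S\to S$ be the blow-up at a point $o$, with exceptional curve $C$.

### 1.1 Known results

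Zhao [Z] constructed an isomorphism
$$\bigoplus_n \mathbb H^*(\hat S^{[n]},\mathbb Q)\cong\bigoplus_n\mathbb H^*(S^{[n]},\mathbb Q)\otimes\mathbb Q[y_1,y_2,\dots]$$
for several theories $\mathbb H$, with a Heisenberg action by correspondences. He left open how this action is related to that of Nakajima and Grojnowski [Z, Remark 1.2].

The strongest extension I know is due to Jiang, Li and Zhao [JLZ, Theorem 1.1]. For rank $r$ with $\gcd(r,c_1\cdot H)=1$, they obtain the basic representation of $\widehat{\mathfrak{gl}}_r$. For Grothendieck groups they allow any $S$. For Chow groups, Hodge cohomology and Hochschild homology they require
$$\gcd(r,c_1\cdot H)=1,\quad\text{and either } K_S\cong\mathcal O_S\ \text{ or }\ K_S\cdot H<0. \tag{$*$}$$
This makes the moduli spaces smooth.

Both papers use the perverse coherent sheaves of Nakajima and Yoshioka [NY]. There are also the following related results.

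- Koseki [K] proved a categorical blow-up formula in smooth cases.
- Jiang [J] proved an integral Chow formula for Grassmannians of two-term complexes under expected-dimension hypotheses. When those hold, iterating it gives an integral additive blow-up decomposition.
- For slope-semistable stacks, the formula is known for generating series of motivic invariants [Mo].
- Qin and Wang [QW] proved that monomial symmetric functions in the Nakajima operators of a curve preserve integral cohomology modulo torsion.

### 1.2 Notation

Fix $r\ge1$ and $c_1\in NS(S)$. Let $M_n$ be the stack of slope-semistable torsion-free sheaves on $S$ with invariants $(r,c_1,c_2=n)$. Let $\hat M(d,n)$ be the stack of torsion-free sheaves $E$ on $\hat S$ with invariants $\big(r,\ \pi^*c_1-dC,\ n-\binom d2\big)$ and with $\pi_*E$ slope-semistable.

When $\gcd(r,c_1\cdot H)=1$, these symbols denote the fine moduli schemes, which are the spaces of [JLZ]. One may fix the determinant throughout. For $r=1$ and trivial determinant, $M_n=S^{[n]}$ and $\hat M(0,n)=\hat S^{[n]}$.

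Let $\mathcal F$ be the free abelian group on the wedges $e_I=e_{i_1}\wedge e_{i_2}\wedge\cdots$, where $I=\{i_1<i_2<\cdots\}\subset\mathbb Z$ contains all large integers. Writing $i_b=b-1-d-\lambda_b$ defines a charge $d=d(I)$ and a partition $\lambda=\lambda(I)$. Let $\mathcal F_d$ be the part of charge $d$.

Put $d_k(I)=\#\{i\in I:i<rk\}$, and define $w(I)$ by
$$\sum_{k<m}d_k(I)=w(I)+md+r\tbinom m2\qquad(m\gg0).$$
Then $w(I)$ is the number of boxes $(b,c)\in\lambda$ with $b-c\equiv d \pmod r$, plus a constant depending on $d$. The constant is zero for $0\le d\le r$.

Identifying $e_{rk+c}$ with the $c$-th basis vector in loop degree $k$ gives the usual level one action of $\widehat{\mathfrak{gl}}_r$ on $\mathcal F_d$. Its central Heisenberg subalgebra is generated by the derivations $\alpha_a:e_i\mapsto e_{i+ra}$, for $a\neq0$.

For $a>0$, let $B_a\subset\hat M(d,n)\times\hat M(d,n+a)\times\hat S$ be the closure of the set of $(E,E',z)$ such that $E$ is locally free at $z$, $E'\subset E$, and $E/E'$ is supported at $z$. On smooth moduli spaces, $B_a$ and a class $\gamma$ on $\hat S$ define the Nakajima–Baranovsky operator $\mathfrak q_a(\gamma)$ [Na, Ba]. We write $\mathfrak q_{-a}(\gamma)$ for its transpose, with no added sign.

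### 1.3 New results

**Theorem A.** *For all $S,H,r,c_1,d,n$ there are explicit correspondences $\Theta_I$ with the following properties.*

1. *With integer coefficients,*
$$\bigoplus_I\Theta_I:\ \bigoplus_{d(I)=d}CH_{k-|\lambda(I)|}(M_{n-w(I)})\xrightarrow{\ \sim\ }CH_k(\hat M(d,n)).$$
*The analogous statements hold for integral Borel–Moore homology and cohomology.*
2. *If $\gcd(r,c_1\cdot H)=1$, the decomposition holds for the motives of these possibly singular schemes, both in $DM(\mathbb C,\mathbb Z)$ and in $\mathrm{MGL}$-modules.*

*Thus $\bigoplus_nCH_*(\hat M(d,n))\cong\bigoplus_nCH_*(M_n)\otimes\mathcal F_d$ is a $\widehat{\mathfrak{gl}}_r$-module over $\mathbb Z$. In case (2) the action is by morphisms of motives.*

Part (2) covers higher Chow groups, algebraic cobordism and mixed Hodge structures.

For the next theorem put $U=S\setminus\{o\}$. Let $L_k\subset\hat S^{[k]}$ be the locus of subschemes supported on $C$. Its irreducible components $L^\nu$, for $\nu\vdash k$, have dimension $k$. The general point of $L^\nu$ has cycle $\sum\nu_iz_i$ with distinct $z_i\in C$ [Na, §9.3]. Set
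$$\Gamma_\nu=\overline{\{(\xi,\ \xi\sqcup\eta):\xi\in U^{[n]},\ \eta\in L^\nu\}}\subset S^{[n]}\times\hat S^{[n+k]}.$$
For a symmetric function $g=\sum c_\nu m_\nu$, put $\Gamma_g=\sum c_\nu\Gamma_\nu$. We use the standard bases $m_\nu,h_\nu,s_\nu$, the power sums $p_a$, and $p_a^\perp=a\,\partial/\partial p_a$.

**Theorem B.** *For Hilbert schemes of any $S$, write $\Theta_\lambda$ for $\Theta_I$ when $d(I)=0$. The following are equalities of integral Chow correspondences.*

1. *$\Theta_\lambda=\Gamma_{s_\lambda}=\sum_\nu K_{\lambda\nu}\Gamma_\nu$, where the $K_{\lambda\nu}$ are the Kostka numbers.*
2. *For $a>0$ and $\gamma\in CH^*(S)$,*
$$\mathfrak q_a(C)\Gamma_g=\Gamma_{p_ag},\qquad \mathfrak q_{-a}(C)\Gamma_g=(-1)^a\Gamma_{p_a^\perp g},\qquad \mathfrak q_a(\pi^*\gamma)\Gamma_g=\Gamma_g\,\mathfrak q_a(\gamma).$$
3. *The inverse of $\bigoplus_\lambda\Theta_\lambda$ has components $(-1)^{|\lambda|}\,{}^t\Theta_\lambda$.*

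This answers Zhao's question. His $i$-th creation operator adds a column of length $i$ to $\lambda$, while $\mathfrak q_i(C)$ multiplies $s_\lambda$ by $p_i$ (Remark 4.2).

**Theorem C.** *Assume $(*)$. On rational homology, in every rank, the isomorphism of Theorem A gives*
$$\mathfrak q_a(C)=\alpha_{-a},\qquad \mathfrak q_{-a}(C)=(-1)^{ra}\alpha_a\qquad(a>0).$$

In particular, $\widehat{\mathfrak{sl}}_r$ commutes with Baranovsky's operators of $C$. I do not prove Theorem C beyond $(*)$ when $r>1$. Nor do I claim that for $r>1$ the generators used here equal those chosen in [JLZ].

The incidence correspondences used below are Jiang's, and their iteration follows [NY, K, Z, JLZ]. I also use the exterior-power form of Schubert calculus [LT] and Neguţ's towers of flags [Ne]. The main new tool is a determinantal formula for the whole iterated correspondence (Lemma 3.3).

## 2. Grassmannians of a two-term complex

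For a Laurent series in $x^{-1}$, let $\operatorname{Res}$ be the coefficient of $x^{-1}$ and let $[\ \cdot\ ]_+$ be the polynomial part. Put $T_f\psi=[f\psi]_+$. For a $K$-theory class $V$, put $P_V(x)=\sum_k(-1)^kc_k(V)x^{\operatorname{rk}V-k}$.

With $\Delta(x)=\prod_{b<c}(x_b-x_c)$, the rule
$$[\psi_1\wedge\dots\wedge\psi_d]=\det(\psi_b(x_c))/\Delta(x)$$
identifies $\bigwedge^dR[x]$ with the symmetric polynomials in $d$ variables over a ring $R$. We evaluate such polynomials on Chern roots.

Let $X$ be any quasi-projective scheme. Let $\sigma:W\to V$ be a map of vector bundles with $\operatorname{rk}V-\operatorname{rk}W=r$, and put $P=P_{V-W}$. Define two schemes over $X$:

- $G_d^+$ parametrizes rank $d$ quotient bundles $V\to\mathcal Q$ that kill $\sigma$.
- $G_j^-$ parametrizes rank $j$ subbundles $\mathcal K\subset W$ killed by $\sigma$.

Let $Z=G_d^+\times_XG_j^-$, with projections $q'$ to $G_d^+$ and $q$ to $G_j^-$. Inside the Grassmann bundle of quotients of $V$ over $G_j^-$, the scheme $Z$ is the zero scheme of $W/\mathcal K\to\mathcal Q$. Flat pullback followed by the localized top Chern class [Fu, §14.1] gives a map $q^!$ of relative dimension $d(r+j-d)$. Dually there is a pushforward $q_!$ on cohomology. Both commute with arbitrary base change.

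For $A\subset\{0,\dots,r-1\}$ with $|A|=d-j$, define $\kappa_A$ by
$$\det\Big(\frac1{x_b-y_1},\dots,\frac1{x_b-y_j},\ (x_b^{\,i})_{i\in A}\Big)_{1\le b\le d}=(-1)^{\binom d2}\frac{\Delta(x)\Delta(y)}{\prod_{b,l}(x_b-y_l)}\ \kappa_A(x;y).$$
Here $A$ is listed in increasing order. Then $\kappa_A$ is an integer polynomial, symmetric in $x$ and in $y$, of degree $\sum_{i\in A}i-\binom{|A|}2$. By the Cauchy–Vandermonde identity, $\kappa_A=1$ when $A$ is an initial segment.

Evaluate $\kappa_A$ on $(\mathcal Q;\mathcal K)$ and put
$$\Phi_A=q'_*(\kappa_A\cap q^!(-)),\qquad \Phi_A^*=q_!(\kappa_A\cup q'^*(-)).$$
The map $\Phi_A$ raises dimension by
$$\beta(j,A)=j(r-|A|)+\#\{(i,i'):i<i'<r,\ i\in A,\ i'\notin A\}.$$

**Lemma 2.1.** *With $y_1,\dots,y_j$ the Chern roots of $\mathcal K$,*
$$\Phi_A^*[\psi_1\wedge\dots\wedge\psi_d]=\frac1{\Delta(y)}\det\Big(\big((T_{1/P}\psi_b)(y_l)\big)_{l\le j},\ \big(\operatorname{Res}\,x^i\psi_b/P\big)_{i\in A}\Big)_{1\le b\le d}.$$

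*Proof.* Let $v_i$ be the Chern roots of $V$. Pushforward from the Grassmann bundle sends a symmetric polynomial $G$ to $\sum_{|J|=d}G(v_J)/\prod_{i\in J,k\notin J}(v_i-v_k)$. Equivalently, it sends $[\psi_1\wedge\dots\wedge\psi_d]\,G$ to
$$(-1)^{\binom d2}\operatorname{Res}_{x_1,\dots,x_d}\ \Delta(x)\,G(x)\prod_b\frac{\psi_b(x_b)}{P_V(x_b)}.$$
Take for $G$ the product of $\kappa_A$ and the Euler class $\prod_bP_W(x_b)/\prod_{b,l}(x_b-y_l)$. The integrand becomes $\prod_b\psi_b(x_b)/P(x_b)$ times the determinant defining $\kappa_A$. Now take residues row by row, using $\operatorname{Res}_x\frac{u(x)}{x-y}=[u]_+(y)$. ∎

We use the six operations on $\mathrm{MGL}$-modules and on $H\mathbb Z$-modules [CD1, CD2], with the Gysin maps of [DJK]. For $u:Y\to X$ projective, write $\mathsf h_X(Y)=u_*\mathbf 1$. Write $\langle k\rangle=(k)[2k]$.

**Proposition 2.2.** *With no hypothesis on $X$ or $\sigma$, the map*
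$$(\Phi_A^*)_A:\ \mathsf h_X(G_d^+)\longrightarrow\bigoplus_{|A|\le d}\mathsf h_X(G^-_{d-|A|})\langle-\beta(d-|A|,A)\rangle$$
*is an isomorphism. This holds for $\mathrm{MGL}$-modules, for $H\mathbb Z$-modules, and for complexes of abelian sheaves on $X(\mathbb C)$.*

*Proof.* Each $\Phi_A^*$ is a composite of a restriction, Chern classes, the pullback of a Thom class by a section, and the Gysin map of a Grassmann bundle. It is therefore defined in these categories, and by proper base change it commutes with pullback in $X$.

Restriction to the points of $X$ is conservative [CD1, Proposition 4.3.17]. So we may assume that $X$ is the spectrum of a field. Put $a=\dim\ker\sigma$. Then $P=x^r$, and $G_d^+$ and $G_j^-$ are Grassmannians of vector spaces of dimensions $a+r$ and $a$.

Their Chow rings have the Schur bases $[x^{k_1}\wedge x^{k_2}\wedge\cdots]$, with decreasing exponents less than $a+r$ and less than $a$ respectively. By Lemma 2.1, $\Phi_A^*$ kills such a basis element unless its exponents below $r$ are exactly $\{r-1-i:i\in A\}$. In that case the image is $[x^{k_1-r}\wedge\dots\wedge x^{k_j-r}]$. Thus $(\Phi_A^*)_A$ is a bijection of bases. This settles the topological case.

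In the motivic cases, both sides are finite sums of objects $\mathbf 1\langle k\rangle$. The group $\operatorname{Hom}(\mathbf 1,\mathbf 1\langle k\rangle)$ is zero for $k>0$ and is $\mathbb Z$ for $k=0$ (for $\mathrm{MGL}$, see [Ho]). So the map is block triangular. Its diagonal blocks are the invertible matrices just computed. ∎

Applying $\operatorname{Hom}$ into twists of the dualizing object gives an isomorphism
$$\bigoplus_A\Phi_A:\ \bigoplus_ACH_{*-\beta}(G^-_{d-|A|})\xrightarrow{\sim}CH_*(G_d^+), \tag{2.1}$$
and likewise for Borel–Moore homology.

These isomorphisms, and the one on cohomology, also hold for a stack $X=[Y/GL_N]$ with $Y$ quasi-projective and the action linearized. Indeed, in each degree the groups are computed on a quasi-projective approximation of the Borel construction [EG], to which the proposition applies.

## 3. Proof of Theorem A

A *family* over $T$ is a $T$-flat coherent sheaf. A family $F$ of torsion-free sheaves on $S$ has a two-term locally free resolution. Restricting it to $T\times o$ gives a complex $F|_o=[W\to V]$, to which §2 applies.

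The stacks $M_n$ are quotient stacks of the kind just described. By Bogomolov's inequality they are empty for $n$ less than some $n_0$ [HL]. Slope-semistability depends only on $F|_U$.

In the coprime case, choose an integer combination $\varkappa$ of structure sheaves of curves and points avoiding $o$, with $\chi(F\otimes\varkappa)=1$. We normalize all families by trivializing $\det R\Gamma(F\otimes\varkappa)$. Modifications at $o$ preserve this normalization, so everything below applies to the fine moduli schemes too.

In the coprime case the next two lemmas are due to Nakajima and Yoshioka [NY]. We prove them in the generality needed here.

**Lemma 3.1.** *The following data over $T$ are equivalent.*

- (a) *A family $F$ of torsion-free sheaves on $S$, with a point of $G_d^+(F|_o)$.*
- (b) *A family $F'$ of torsion-free sheaves on $S$, with a point of $G_d^-(F'|_o)$.*
- (c) *An exact sequence $0\to F'\to F\to\mathcal Q\boxtimes\mathcal O_o\to0$, with $F,F'$ such families and $\mathcal Q$ a bundle of rank $d$.*
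- (d) *A family $E$ on $\hat S$ with $c_1(E_t)\cdot C=d$, such that $F'=R\pi_*E$ and $F=R\pi_*E(C)$ are families of torsion-free sheaves.*

*Under these equivalences $\mathcal K=\mathcal Q\otimes\omega_{S,o}\cong\mathcal Q$, and there is an exact sequence*
$$0\to\mathcal Q\boxtimes\mathcal O_C(-1)\to\pi^*F'\to E\to0. \tag{3.1}$$

*Proof.* The equivalence of (a) and (c) is immediate.

Duality for $T\times o\subset T\times S$ gives
$$\operatorname{Ext}^1(\mathcal Q\boxtimes\mathcal O_o,F')=\operatorname{Hom}(\mathcal Q\otimes\omega_{S,o},\ker\sigma'),$$
where $\sigma'$ is the differential of $F'|_o$. The middle term of an extension is torsion-free over $t$ exactly when $\mathcal Q_t\to\operatorname{Ext}^1(\mathcal O_o,F'_t)$ is injective. This proves that (b) and (c) are equivalent.

The functor $R\pi_*(-\otimes\mathcal O(C))$ is left adjoint to $L\pi^*$, and it sends $\mathcal O_C(-1)$ to $\mathcal O_o[-1]$. Hence, for a perfect complex $B$ on $T$,
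$$\operatorname{Hom}(B\boxtimes\mathcal O_C(-1),L\pi^*F')=\operatorname{Ext}^1(B\boxtimes\mathcal O_o,F'). \tag{3.2}$$
Given (d), Orlov's decomposition provides a triangle $B\boxtimes\mathcal O_C(-1)\to L\pi^*F'\to E$. Applying the left adjoint and rotating gives $F'\to F\to B\boxtimes\mathcal O_o$. Each $F'_t\to F_t$ is generically bijective, hence injective. So $B$ is a vector bundle, of rank $\chi(E_t(C))-\chi(E_t)=d$. This is (c).

Conversely, (c) and (3.2) give a map $\mathcal Q\boxtimes\mathcal O_C(-1)\to L\pi^*F'$. The target is a family of sheaves, because the pullback of a two-term resolution of $F_t'$ remains injective.

Let $N$ be the kernel of this map over $t$. The direct image of its image is a torsion subsheaf of $F'_t$, so it vanishes. Hence $H^0(N)=H^1(N)=0$, and $N=Q_0\otimes\mathcal O_C(-1)$ for a subspace $Q_0\subset\mathcal Q_t$. The injectivity above forces $Q_0=0$. So the cokernel $E$ is flat and satisfies (d). The two constructions are mutually inverse. ∎

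Let $N(d,n)$ be the moduli space of these data with $F\in M_n$. Then
$$N(d,n)=G_d^+\text{ over }M_n,\qquad N(d,n)=G_d^-\text{ over }M_{n+d},\qquad N(0,n)=M_n.$$
Thus $\Phi_A$ goes from $N(j,n)$ to $N(j+|A|,n+j)$.

Fix $(d,n)$, and put $d_m=d+mr$ and $n_m=n+md+r\binom m2$.

**Lemma 3.2.** *For $m\gg0$, the map $E\mapsto E(-mC)$ is an isomorphism $\hat M(d,n)\cong N(d_m,n_m)$. Under these isomorphisms, $\Phi_{\{0,\dots,r-1\}}$ is the identity.*

*Proof.* Put $\delta(j,k)=2rk+j(r-j)$, so that $\delta(j+r,k+j)=\delta(j,k)$. We claim that $N(j,k)\ne\emptyset$ implies $\delta(j,k)\ge2rn_0$. This is clear for $j\le r$. For $j>r$, if $G_j^+$ is nonempty over $M_k$, then so is $G^-_{j-r}=N(j-r,k-j+r)$. The claim follows by induction.

Now work over $X=M_{n_{m+1}}$. The space $G^-_{d_m+1}=N(d_m+1,n_m-1)$ has invariant $\delta(d,n)-2d_m-r-1$, so it is empty for large $m$. Hence $\dim\ker\sigma\le d_m$ everywhere on $X$.

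It follows that $G^-_{d_m}=N(d_m,n_m)$ and $G^+_{d_{m+1}}=N(d_{m+1},n_{m+1})$ both equal the closed substack of $X$ on which $\operatorname{coker}\sigma$ is locally free of rank $d_{m+1}$. There $W/\mathcal K$ is a subbundle of $V$, so $Z$ is a transversally cut section of the Grassmann bundle. Thus $\Phi_{\{0,\dots,r-1\}}$ is the identity of this substack.

Let $G$ be a sheaf in this substack, with minimal resolution $0\to\mathcal W\to\mathcal V\to G\to0$ near $o$. By (3.1), the corresponding sheaf $E\in N(d_m,n_m)$ is $\operatorname{coker}(\pi^*\mathcal W(C)\to\pi^*\mathcal V)$ near $C$. Therefore
$$R\pi_*E(-C)=\mathfrak m_o\mathcal V/\mathcal W=\mathfrak m_oG,$$
which is torsion-free. So $E\mapsto E(-C)$ maps $N(d_m,n_m)$ to $N(d_{m+1},n_{m+1})$. Being a morphism over $X$, it is the identification just found.

Consequently the condition $E(-mC)\in N(d_m,n_m)$ is independent of $m$, once $m$ exceeds a bound depending only on $(d,n)$. Finally, $\mathcal O(-C)$ is $\pi$-ample. By Serre's theorems, $R\pi_*E(-mC)$ is a torsion-free sheaf for all large $m$ exactly when $E$ is torsion-free. ∎

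For $I$ of charge $d$, put $A_k=\{c:0\le c<r,\ rk+c\in I\}$ and define
$$\Theta_I=\Phi_{A_{m-1}}\circ\Phi_{A_{m-2}}\circ\cdots\ :\ M_{n-w(I)}\longrightarrow N(d_m,n_m)=\hat M(d,n),\qquad m\gg0.$$
The factors with $k\ll0$ are identities. By Lemma 3.2 the result is independent of $m$.

*Proof of Theorem A.* Apply (2.1) to $N(d_m,n_m)$, then to each summand, and continue. A step that produces a summand $N(j,k)$ with $j>0$ lowers the second index by $j$. So after finitely many steps every nonempty summand is some $M_k$.

The summands are indexed by sequences $(A_k)_{k<m}$ with $\sum|A_k|=d_m$. These correspond to the sets $I$ of charge $d$ containing $\mathbb Z_{\ge rm}$. Only finitely many $I$ of charge $d$ satisfy $w(I)\le n-n_0$, and for large $m$ all of them occur.

The dimension shift $\sum_k\beta(d_k(I),A_k)$ counts the pairs $i<i'$ with $i\in I$ and $i'\notin I$. This number is $|\lambda(I)|$, which proves (1).

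For (2), push Proposition 2.2 forward to $\operatorname{Spec}\mathbb C$ and iterate in the same way. ∎

### The determinantal formula

The fibre product $Y_I$ of the correspondences in $\Theta_I$ parametrizes chains
$$F\supset\dots\supset F_k\supset F_{k+1}\supset\dots\supset F_{m+1},\qquad F_k/F_{k+1}=\mathcal Q_k\boxtimes\mathcal O_o,\qquad\operatorname{rk}\mathcal Q_k=d_k(I).$$
Let $\rho_!$ be the pushforward from $Y_I$ to $M_{n-w(I)}$ obtained by composing the maps $q_!(\kappa_{A_k}\cup-)$. Put $D=d_m$ and $P=P_{F|_o}$.

Let $\varphi(x)$ be a polynomial with constant term $1$, and write $\varphi(\cdot)$ also for the associated multiplicative characteristic class. With $f=\varphi/P$, define
$$\ell_{rk+c}(\psi)=\operatorname{Res}\big(x^cf\,T_f^{\,m-1-k}\psi\big)\qquad(k<m,\ 0\le c<r),$$
$$\ell_I(\psi_1\wedge\dots\wedge\psi_D)=\det\big(\ell_{i_c}(\psi_b)\big)_{1\le b,c\le D}.$$
If $f=x^{-r}$, then $\ell_i(\psi)$ is the coefficient of $x^{rm-1-i}$ in $\psi$.

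**Lemma 3.3.** *For $\omega=\psi_1\wedge\dots\wedge\psi_D$,*
$$\rho_!\Big([\omega](\mathcal Q_m)\prod_{k\le m}\varphi(\mathcal Q_k)\Big)=\ell_I(\omega).$$

*Proof.* The derived restriction of $\mathcal O_o$ to $o$ has class zero. So all the $F_k|_o$ have the same $K$-class, and the same $P$ occurs at every step.

Multiplying by $\varphi(\mathcal Q_m)$ replaces each $\psi_b$ by $\varphi\psi_b$. By Lemma 2.1, pushing down one step gives $1/\Delta(y)$ times a determinant. Its first columns are $(T_f\psi_b)(y_l)$, and its last columns are $\ell_{r(m-1)+c}(\psi_b)$ for $c\in A_{m-1}$. Expand along the last columns and use induction on the number of steps. ∎

## 4. Proof of Theorem B

Put $\mathcal L=\mathcal O(-mC)$ with $m\gg0$. On $\hat S^{[k]}$ the bundle $\mathcal Q=\mathcal Q_m$ has class $R\Gamma E(C)-R\Gamma E$, where $E=I_\eta\otimes\mathcal L$. Up to a trivial bundle, this is $\mathcal L^{[k]}-\mathcal L(C)^{[k]}$.

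**Lemma 4.1.** *For $\mu,\nu\vdash k$, we have $\int_{L^\nu}h_\mu(\mathcal Q)=\delta_{\mu\nu}$.*

*Proof.* Choose local parameters $u,v$ at $o$, and view them as sections of $\mathcal O(-C)$ near $C$. For distinct constants $t_i$, the section $v-t_iu$ cuts out a curve $\Sigma_i$ meeting $C$ transversally at one point $z_i$.

On $L_k$ consider the bundle maps
$$\mathcal L(C)^{[k]}\oplus\mathcal O^{\mu_i-1}\longrightarrow\mathcal L^{[k]},$$
given by multiplication by $v-t_iu$ and by the sections $u^m,\dots,u^{m+\mu_i-2}$. The $i$-th map fails to be surjective exactly when $\eta\cap\Sigma_i$ has length at least $\mu_i$. By the Thom–Porteous formula [Fu, §14.4], its degeneracy class is $h_{\mu_i}(\mathcal Q)$.

Since $\sum\mu_i=k$, these degeneracy loci meet in a single point $\eta_\mu$. It is the union of the subschemes of $\Sigma_i$ of length $\mu_i$ at $z_i$.

Near $\eta_\mu$, the points of $L_k$ are the unions of subschemes with ideals
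$$\big(u^{\mu_i},\ v/u-t_i-\chi_i(u)\big),\qquad\deg\chi_i<\mu_i.$$
So $L_k$ is smooth there, with the coefficients of the $\chi_i$ as coordinates, and it coincides locally with $L^\mu$.

The cokernel of the $i$-th map is $\mathcal O[u]/(u^{\mu_i},\chi_i)$ modulo the span of $1,\dots,u^{\mu_i-2}$. This is $\mathcal O$ modulo the ideal of coefficients of $\chi_i$. The degeneracy loci are therefore reduced and meet transversally at $\eta_\mu$. ∎

*Proof of Theorem B.* For $k\in\mathbb Z$, let
$$X_{n,k}=\{(\xi,\eta)\in S^{[n]}\times\hat S^{[n+k]}:\xi|_U=\eta|_U\}.$$
By Briançon's theorem, the locus where $\xi$ has length $b>0$ at $o$ has dimension at most
$$2(n-b)+(b-1)+(b+k)=2n+k-1.$$
Its complement is $U^{[n]}\times L_k$. Hence $CH_{2n+k}(X_{n,k})$ is free on the $\Gamma_\nu$ with $\nu\vdash k$, and coefficients can be computed over $U^{[n]}$.

(1) Put $k=|\lambda|$. The chains in $Y_I$ modify $I_\xi$ only at $o$. So $\Theta_\lambda$ comes from $CH_{2n+k}(X_{n,k})$, say $\Theta_\lambda=\sum c_\nu\Gamma_\nu$.

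On $U^{[n]}\times L_k$ the class of $\mathcal Q$ is pulled back from $L_k$, since the contributions of $\xi$ cancel. By Lemma 4.1, $c_\nu=\rho_!\,h_\nu(\mathcal Q)$. Over $U^{[n]}$ we have $P=x$, so Lemma 3.3 with $\varphi=1$ gives $\rho_!\,s_\mu(\mathcal Q)=\delta_{\lambda\mu}$. Since $h_\nu=\sum_\mu K_{\mu\nu}s_\mu$, we get $c_\nu=K_{\lambda\nu}$.

(2) Let $g$ have degree $k$. The refined composite $\mathfrak q_{\pm a}(C)\Gamma_g$ lies in $CH_{2n+k\pm a}(X_{n,k\pm a})$.

Over $U^{[n]}$, the subscheme $\xi$ is disjoint from $C$. Étale locally, the Hilbert schemes are then products, and both correspondences are the diagonal on the factor containing $\xi$. So the coefficients are the same as for $n=0$.

For $n=0$ we may compute in cohomology, where the $[L^\nu]$ are independent by Lemma 4.1. Nakajima's theorem [Na, Theorem 9.14] says that $\mathfrak q_a(C)$ acts on the $[L^\nu]$ as $p_a$ acts on the $m_\nu$. This gives the first identity. The Heisenberg relation $[\mathfrak q_{-a}(C),\mathfrak q_b(C)]=(-1)^aa\,\delta_{ab}$ then gives the second.

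For the third identity, regard both sides as correspondences from $S^{[n]}\times S$, with the second factor carrying $\gamma$. They have dimension $2n+k+a+1$. They are supported on triples $(\xi,z,\eta)$ of two kinds:

- $z=o$ and $\xi|_U=\eta|_U$;
- $z\in U$, and $\eta|_U$ is obtained from $\xi|_U$ by adding length $a$ at $z$.

The first locus has dimension $2n+k+a$. The part of the second where $\xi$ has length $b>0$ at $o$ has dimension at most
$$\big(2(n-b)+a+1\big)+(b-1)+(b+k)=2n+k+a.$$
So it suffices to compare the two sides where $\xi$ and $z$ lie in $U$. There both are the product of Nakajima's cycle for $U$ with the cycle of $g$ on $L_k$.

(3) The composite ${}^t\Theta_\mu\circ\Theta_\lambda$ is a class of dimension $n+n'$ on
$$\{(\xi,\xi')\in S^{[n]}\times S^{[n']}:\xi|_U=\xi'|_U\}.$$
The locus where $\xi$ or $\xi'$ meets $o$ has smaller dimension. So the composite is zero if $n\ne n'$, and a multiple of the diagonal otherwise.

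As in (2), the multiple can be computed for $n=0$. There (2) shows that it is $(-1)^{|\lambda|}\langle s_\lambda,s_\mu\rangle=(-1)^{|\lambda|}\delta_{\lambda\mu}$. Since $\bigoplus\Theta_\lambda$ is invertible by Theorem A, this proves (3). ∎

**Remark 4.2.** On Chow groups and cohomology, Zhao's operators $E$ and $K_1$ are $\Phi_{\{0\}}$ and $\Phi_\emptyset$. Indeed, his derived incidence scheme is the derived zero locus of $W/\mathcal K\to\mathcal Q$. His monomial $\prod y_i^{m_i}$ corresponds to $\cdots K_1^{m_2}EK_1^{m_1}E$, which is $\Theta_\lambda$ with $\lambda_i-\lambda_{i+1}=m_i$. By Theorem B, his isomorphism is therefore
$$\zeta\otimes\prod_iy_i^{m_i}\ \longmapsto\ s_\lambda\big|_{p_a=\mathfrak q_a(C)}\ \Gamma_\emptyset(\zeta).$$
Here $\Gamma_\emptyset$ is the closure of the graph of the birational map $S^{[n]}\dashrightarrow\hat S^{[n]}$.

## 5. Proof of Theorem C

Assume $(*)$. We use three known facts.

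- (F1) The spaces $M_n$ and $\hat M(d,n)$ are smooth and projective. For fixed $d$, a nonempty $\hat M(d,n)$ has pure dimension $2rn+\text{const}$ [JLZ, §2].
- (F2) The Künneth components of the Chern character of the universal sheaf generate $H^*(M_n,\mathbb Q)$. This is [Ma] when $K_S$ is trivial. It is Beauville's diagonal argument [Be] when $K_S\cdot H<0$, in which case $\operatorname{Ext}^2$ vanishes between any two sheaves of $M_n$.
- (F3) The punctual Quot scheme of length $b>0$ quotients of $\mathcal O^r$ on a smooth surface is irreducible of dimension $rb-1$ [EL, Ba].

We will pair both sides of Theorem C with tautological classes.

### 5.1 Two towers

Let $\mathrm{Fl}$ parametrize a point $z\in\hat S\setminus\operatorname{supp}\varkappa$ and a flag $E_0\supset\dots\supset E_a$, with $E_0\in\hat M(d,n)$ and $E_{b-1}/E_b=\mathcal L_b\otimes\mathcal O_z$ for lines $\mathcal L_b$. Write $E_b|_z=[W_b\to V_b]$.

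The equivalence of (a), (b) and (c) in Lemma 3.1 holds for a moving point, with the same proof. It gives line subbundles $\mathcal K_b=\mathcal L_b\otimes\omega_{\hat S,z}\subset W_b$. Put $\mathcal K_0=0$ and $\mathcal L_{a+1}=0$. Then $\mathrm{Fl}$ is a tower of zero loci in projective bundles in two ways.

- *Forward, from $(E_0,z)$:* choose a quotient line $\mathcal L_{b+1}$ of $V_b$ such that $W_b/\mathcal K_b\to\mathcal L_{b+1}$ vanishes.
- *Backward, from $(E_a,z)$:* choose a line $\mathcal K_b\subset W_b$ such that $\mathcal K_b\to\ker(V_b\to\mathcal L_{b+1})$ vanishes.

Each tower defines a class on $\mathrm{Fl}$ of dimension $N+ra+1$, where $N=\dim\hat M(d,n)$.

**Lemma 5.1.** *Both classes push forward to $[B_a]$ over $\hat S\setminus\operatorname{supp}\varkappa$.*

*Proof.* By (F1) and (F3), the triples $(E_0,E_a,z)$ for which $E_0^{\vee\vee}/E_0$ has length $b>0$ at $z$ form a set of dimension at most
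$$(N-2rb)+2+(rb-1)+(r(a+b)-1)=N+ra.$$
So only the multiplicities along $B_a$ matter.

By (F3), at a general point of $B_a$ the quotient $E_0/E_a$ is the structure sheaf of a curvilinear scheme. The flag is then unique. For $b\geq1$, the space $\operatorname{Tor}_1(E_b,\mathcal O_z)$ is the socle of $E_0/E_b$, which is one-dimensional. So the forward tower is a tower of projective bundles near this flag. Its multiplicity is one, and $\mathrm{Fl}$ is smooth there of the expected dimension.

In the backward tower, the excess of the tangent dimension over the expected dimension cannot decrease from one stage to the next. It is zero at both ends, so every stage is cut out transversally. The multiplicity is again one. ∎

### 5.2 An identity for Toeplitz operators

Let $R$ be a commutative $\mathbb Q$-algebra and $f\in R[x^{\pm1}]$. For a symmetric function $g$ over $R$, let $\omega_g\in\bigwedge^DR[x]$ satisfy $[\omega_g]=g(x_1,\dots,x_D)$. For an operator $T$ on $R[x]$, let $\widehat T$ be its extension to $\bigwedge^DR[x]$ as a derivation.

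Put $\partial=d/dx$, $p_0=D$ and $\epsilon^2=0$, and set
$$J(x)=\sum_{k\ge0}p_k\,x^{-k-1}+\sum_{k\ge1}p_k^\perp\,x^{k-1},\qquad f_\epsilon=f\,(1+\epsilon J).$$
Let $\mathcal D_a(f)$ be the coefficient of $\epsilon$ in
$$\operatorname{Res}\ f_\epsilon\,\big((1-\epsilon\partial)\,T_{f_\epsilon}\big)^{a-1}1 .$$
Each term contains $J$ at most once, so $\mathcal D_a(f)$ is a well-defined operator on symmetric functions.

**Lemma 5.2.** *If $D$ is large in terms of $f$, $a$ and $\deg g$, then $\omega_{\mathcal D_a(f)g}=\widehat{T_f^a}\,\omega_g$.*

*Proof.* The operator $B=T_f^a-T_{f^a}$ has finitely many nonzero matrix entries in the monomial basis. We claim that
$$\operatorname{Res}\,fT_f^{a-1}1=\tfrac1a\operatorname{Res}f^a,\qquad\quad\sum_{b=1}^{a-1}\operatorname{Res}\,fT_f^{a-1-b}\,\partial\,T_f^b1=-\operatorname{tr}B. \tag{5.1}$$
Write $f=\sum f_kx^k$. Give a sequence $(k_1,\dots,k_a)$ the weight $\prod f_{k_b}$, and let $S_1,\dots,S_a$ be its partial sums.

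The first left side sums over the sequences with $S_a=-1$ and $S_b\ge0$ for $b<a$. By the cycle lemma, exactly one of the $a$ rotations of a sequence with sum $-1$ has this property. This proves the first identity.

Next, $-\operatorname{tr}B$ sums over the sequences with $S_a=0$, with multiplicity $-\min_b S_b$. This multiplicity is the number of starting exponents from which the walk becomes negative.

The second left side sums, with multiplicity $S_b$, over pairs consisting of

- a sequence with $S_a=0$ and all partial sums nonnegative, and
- an index $1\le b<a$ with $S_b,\dots,S_{a-1}>0$.

Rotating to $(k_{b+1},\dots,k_a,k_1,\dots,k_b)$ gives a sequence whose minimum partial sum is $-S_b$, first attained at time $a-b$. This is a bijection onto the sequences with sum zero and negative minimum. So (5.1) holds.

Apply the first identity to $f_\epsilon$ and the second to $f$. This gives
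$$\mathcal D_a(f)=\operatorname{Res}(f^aJ)+\operatorname{tr}B.$$
By the Murnaghan–Nakayama rule, $\widehat{T_{x^k}}\,\omega_g=\omega_{p_kg}$ for $k\ge0$, and $\widehat{T_{x^{-k}}}\,\omega_g=\omega_{p_k^\perp g}$ for $k>0$ when $D\ge\deg g$. So $\operatorname{Res}(f^aJ)$ acts as $\widehat{T_{f^a}}$.

Finally, $\omega_g$ is divisible by $1\wedge x\wedge\dots\wedge x^{D-\deg g-1}$. Hence $\widehat B\omega_g=(\operatorname{tr}B)\,\omega_g$ for large $D$. ∎

### 5.3 Test classes

Fix $d,n,a$. Let $e$ bound the dimensions of $\hat M(d,n)$, of $\hat M(d,n+a)$, and of all the $M_k$ occurring in their decompositions. Put
$$R=\mathbb Q[\mathsf c_1,\mathsf c_2,\dots]/(\deg>e)\ \otimes\ \mathbb Q[t_1,t_2,\dots]/(\deg>e),\qquad\deg \mathsf c_k=\deg t_k=k.$$
Take $\varphi=\exp\sum_kt_kx^k$, a unit of $R[x]$. Take $P=\sum_k(-1)^k\mathsf c_kx^{r-k}$ with $\mathsf c_0=1$, a unit of $R[x^{\pm1}]$. Put $f=\varphi/P$. We adjoin the $t_k$ to cohomology and let $\mathsf c_k$ act as $c_k(F|_o)$.

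None of these choices depends on $m$. Now choose $m$ large enough for Lemma 3.2, for Lemma 5.2 with $f^{\pm1}$ and $\deg g\le e$, and so that every $I$ involved contains $\mathbb Z_{\ge r(m-a)}$. Replace $E$ by $E(-mC)$, and use the notation $F$ and $\mathcal Q$ of Lemma 3.1.

Let $\tau$ be a polynomial in the classes $\int_S\operatorname{ch}_k(F)\gamma$ with $\gamma\in H^{>0}(S)$. Modifications of $F$ at $o$ change neither $\tau$ nor $c_k(F|_o)$. For $\omega\in\bigwedge^DR[x]$, define the test class
$$\theta(\omega)=\tau\cdot\varphi(-R\Gamma E)\cdot[\omega](\mathcal Q).$$
On $Y_I$, with $F$ now the first sheaf of the chain, we have $-R\Gamma E=-R\Gamma F+\sum_{k\le m}\mathcal Q_k$. Lemma 3.3 therefore gives
$$\langle\Theta_I\zeta,\ \theta(\omega)\rangle=\langle\zeta,\ \tau\,\varphi(-R\Gamma F)\,\ell_I(\omega)\rangle. \tag{5.2}$$

**Lemma 5.3.** *A homology class that pairs to zero with every $\theta(\omega_g)$, for all $\tau$ and all $g$ of degree at most $e$, is zero.*

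*Proof.* The class pairs to zero with every $\theta(\omega)$, since terms of degree greater than $e$ vanish. By Theorem A, write it as $\sum_I\Theta_I\zeta_I$.

Modulo the nilradical of $R$ we have $f=x^{-r}$, so the $\ell_i$ reduce to distinct coefficient functionals. Any finite set of them therefore admits dual polynomials in $R[x]$. Wedging these gives, for each $I_0$, an $\omega$ with $\ell_I(\omega)=\delta_{I,I_0}$ for all the $I$ involved.

By (5.2), $\zeta_{I_0}$ annihilates every class $\tau\,\varphi(-R\Gamma F)$. By Grothendieck–Riemann–Roch and (F2), the coefficients of these classes in the $t_k$ span the cohomology. So $\zeta_{I_0}=0$. ∎

### 5.4 Creation operators

By Lemma 5.1, we can compute $\mathfrak q_a(C)$ on the forward tower restricted to $z\in C$. Let $\epsilon$ be the point class of $C$, and put $x_b=c_1(\mathcal L_b)$. Since $\omega_{\hat S}|_C\cong\mathcal O(C)|_C\cong\mathcal O_C(-1)$, we have $c_1(\mathcal K_b)=x_b-\epsilon$.

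All the $E_b|_z$ have the same $K$-class, because $\mathcal O-\Omega_{\hat S}+\omega_{\hat S}$ vanishes in $K(C)$. By (3.1), this class is $F|_o+\mathcal Q-\mathcal Q\otimes\mathcal O_C(-1)$. Its $P$-series is
$$P_E(x)=P(x)\Big(1-\epsilon\sum_{k\ge0}p_k(\mathcal Q)\,x^{-k-1}\Big).$$
By Lemma 2.1, pushing down the tower sends
$$\psi(x_{b+1})\mapsto[\psi/P_E]_+(x_b-\epsilon),\qquad\psi(x_1)\mapsto\operatorname{Res}\,\psi/P_E.$$

Passing from $E_0$ to $E_a$ multiplies $\varphi(-R\Gamma E)$ by $\prod_b\varphi(x_b)$. It also adds $\sum_b(\mathcal L_b-\mathcal K_b)$ to $\mathcal Q$, and so replaces $g$ by
$$\prod_b\Big(1+\epsilon\sum_{k\ge1}x_b^{k-1}p_k^\perp\Big)g.$$
Together with $1/P_E$, the factor attached to each $x_b$ is $f_\epsilon(x_b)$. Integration over $C$ extracts the coefficient of $\epsilon$. Thus Lemma 5.2 gives
$$\langle\mathfrak q_a(C)\zeta,\ \theta(\omega_g)\rangle=\langle\zeta,\ \theta(\omega_{\mathcal D_a(f)g})\rangle=\langle\zeta,\ \theta(\widehat{T_f^a}\,\omega_g)\rangle.$$

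By definition, $\ell_i\circ T_f^a=\ell_{i-ra}$. So composition with $\widehat{T_f^a}$ transforms $\ell_I$ exactly as $\alpha_{-a}$ transforms $e_I$. The indices $i\ge rm$ contribute nothing to $\alpha_{-a}e_I$, because $i-ra\in I$.

By (5.2), the classes $\mathfrak q_a(C)\Theta(\zeta\otimes e_I)$ and $\Theta(\zeta\otimes\alpha_{-a}e_I)$ pair equally with all test classes. By Lemma 5.3 they are equal.

### 5.5 Annihilation operators

Use the backward tower, with $y_b=c_1(\mathcal K_b)$. Pushing down sends
$$\psi(y_b)\mapsto(-1)^r[\psi P_E]_+(y_{b+1}+\epsilon)\quad(b<a),\qquad\psi(y_a)\mapsto(-1)^{r-1}\operatorname{Res}\,\psi P_E.$$
Indeed, pushforward from the bundle of lines in $W$ is $(-1)^{\operatorname{rk}W-1}\operatorname{Res}(\,\cdot\,/P_W)$, and the Euler class of $\mathcal K^\vee\otimes V'$ is $(-1)^{\operatorname{rk}V'}P_{V'}(y)$.

This time write the test classes as
$$\tilde\theta(\omega)=\tau\cdot\varphi(-R\Gamma E(C))\cdot[\omega](\mathcal Q).$$
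This is $\theta$ applied after multiplying every wedge factor by $\varphi^{-1}$. So Lemma 5.3 holds for $\tilde\theta$, and (5.2) holds with $\tilde\ell_i(\psi)=\ell_i(\varphi^{-1}\psi)$ in place of $\ell_i$.

Passing from $E_a$ to $E_0$ multiplies $\varphi(-R\Gamma E(C))$ by $\prod_b\varphi(y_b)^{-1}$, and adds $\sum_b(\mathcal K_b-\mathcal L_b)$ to $\mathcal Q$. The factor attached to $y_b$ is therefore $f^{-1}(1-\epsilon J)$.

The computation is now that of §5.4 with $(f,\epsilon)$ replaced by $(1/f,-\epsilon)$, multiplied by $(-1)^{ra-1}$. Hence
$$\langle\mathfrak q_{-a}(C)\zeta,\ \tilde\theta(\omega_g)\rangle=(-1)^{ra}\,\langle\zeta,\ \tilde\theta(\widehat{T_{1/f}^a}\,\omega_g)\rangle.$$

Finally,
$$f\varphi^{-1}T_{1/f}\psi=P^{-1}[P\varphi^{-1}\psi]_+=\varphi^{-1}\psi+O(x^{-r-1}).$$
It follows that $\tilde\ell_i\circ T_{1/f}=\tilde\ell_{i+r}$ if $i+r<rm$, and that it is zero otherwise. Since $I\supset\mathbb Z_{\ge rm}$, composition with $\widehat{T_{1/f}^a}$ transforms $\tilde\ell_I$ as $\alpha_a$ transforms $e_I$. Lemma 5.3 gives $\mathfrak q_{-a}(C)=(-1)^{ra}\alpha_a$. This proves Theorem C. ∎
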